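# Ringdown and echoes from compact stars: a uniformly convergent Debye series and completeness of Debye quasinormal modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ould El Hadj and Dolan recently expanded the scalar waveform of a uniform-density star in a Debye series, and compared its terms numerically with sums of Debye quasinormal modes (D-QNMs). We strengthen this construction for scalar and axial gravitational perturbations of a class of stars containing all regular uniform-density models. We show that the original series cannot converge uniformly in time when trapped poles are excited. We replace it by a series with no sub-threshold cut and no real poles, which converges uniformly for all time, and we find the exact decay rate of its energy error. We then prove that the waveform, and every term of either series, equals a convergent mode sum plus a cut integral once the ray reflected at the surface has arrived. Except possibly at one stellar radius, no earlier starting time works. The proof gives all the high overtones. In particular, the number of interface QNMs is finite if and only if $R>R_b\simeq2.557M$. This settles, for axial modes, a conjecture of Andersson, Kojima and Kokkotas.

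## I. INTRODUCTION

The response of a compact object to a perturbation is usually divided into a sum over quasinormal modes (QNMs), a branch-cut integral, and a contribution from large complex frequencies [1]. A modal description is exact only when the sum converges and the last contribution vanishes. For Schwarzschild black holes, recent work has clarified this decomposition [2]. The convergence region is bounded by a null ray reflected at the *bounce radius* $R_b\simeq2.557M$ [3], and there are extensions to Kerr [4].

Less is known for horizonless bodies. The completeness results of Ching, Leung, Suen and Young [5] require a potential with no long-range tail, which excludes a Schwarzschild exterior. Echo series [6] and causal contour decompositions [7] have been developed for reflecting walls. The contour method has also been applied to polar perturbations of stars [8]. We are not aware of estimates that control the Green function of a star on complete arcs in the lower half-plane.

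The closest work is that of Ould El Hadj and Dolan [9]. They organize the waveform by the number of passages through the star, and they call the poles of each term D-QNMs. Their terms have a cut on the real frequency axis, and in their ultracompact example this cut carries poles of increasing order. The resummed formula is an identity. However, the convergence of the series and the validity of the mode sums are supported numerically, with starting times estimated from geometrical optics. They list gravitational perturbations and the high-overtone spectrum as open problems.

In this article we prove the following.

1. A different interior wavenumber removes the real cut and its poles, and gives a Debye series that converges uniformly for all time (Theorem 1). The original series fails to do so when its real poles are excited (Proposition 1).
2. The high overtones consist of a curvature sequence and, when the surface lies inside $R_b$, an interface sequence (Theorem 2). Interface modes [10] were conjectured in Ref. [11] to be finite in number. For axial modes this is true if $R>R_b$ and false otherwise.
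3. The QNM and D-QNM expansions, with their cuts, are exact after the surface-reflection time, and this time is optimal (Theorems 3 and 4).

Several ingredients are known. The new wavenumber amounts to the usual factorization of a scattering matrix into fragments [12]. The asymptotics of the ordinary curvature modes were derived by Zhang, Wu and Leung [13]. Our matching at $r=0$ is that of Motl and Neitzke [14], supplied with uniform error bounds. The complex travel time to $r=0$ is known to govern the overtones of a black hole in a cavity [15]. Black-hole potentials with a step are studied in Ref. [16].

Section II sets up the problem. Section III treats the Debye series and the spectra, and Sec. IV the modal reconstruction. Section V concludes. Appendix A contains the estimates on the radial solutions, and Appendix B treats Gaussian data.

We use geometrical units with $2M=1$ and time dependence $e^{-i\omega t}$. Constants $C$ and exponents $K$ may change from line to line. They do not depend on $\omega$.

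## II. THE INITIAL-VALUE PROBLEM

### A. Stellar model

The metric is $ds^2=-F\,dt^2+H^{-1}dr^2+r^2d\Omega^2$, with $H=1-2m(r)/r$ and $F=H=1-1/r$ for $r>R$. The tortoise coordinate obeys $dx/dr=(FH)^{-1/2}$, and

$$x=r+\ln(r-1),\qquad r\ge R. \tag{1}$$

A prime denotes $d/dx$. The surface is at $x=R_*$ and the centre at $x_c=R_*-L$. The bounce radius is the zero of the right-hand side of Eq. (1), so $R>R_b$ means $R_*>0$.

A scalar ($s=0$) or axial gravitational ($s=2$) multipole with $\ell\ge s$ satisfies

$$\partial_t^2\phi-\phi''+V\phi=0,\qquad V=F\left[\frac{\ell(\ell+1)}{r^2}+(1-s^2)\frac{2m}{r^3}+4\pi(s-1)(\rho-P)\right], \tag{2}$$

where $\rho$ and $P$ are the density and pressure. We write $V_{\rm i}$ and $V_{\rm e}$ for the interior and exterior potentials, and note that $V_{\rm e}>0$. We make three assumptions.

* **(A1)** $V_{\rm i}$ is smooth on $(x_c,R_*]$, and $V_{\rm i}-\ell(\ell+1)/(x-x_c)^2$ is bounded.
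* **(A2)** The Taylor series of $V_{\rm i}$ at $R_*$ is not constant and differs from that of $V_{\rm e}$.
* **(A3)** $\int_{x_c}^{R_*}(|u'|^2+V|u|^2)\,dx>0$ for every nonzero $u$ regular at the centre.

These hold for every uniform-density star with $R>9M/4$. Regularity of the centre gives (A1). The potential $V_{\rm i}$ is analytic and nonconstant, and $V_{\rm i}-V_{\rm e}=4\pi(s-1)\rho F\ne0$ at the surface, which gives (A2). For $s=0$ and any star, the integral in (A3) equals

$$\int_{x_c}^{R_*}\left[r^2|(u/r)'|^2+\frac{F\ell(\ell+1)}{r^2}|u|^2\right]dx+\frac{r'}{r}|u|^2\Big|_{R_*}>0 .$$

For $s=2$ and uniform density, $V_{\rm i}=F[\ell(\ell+1)-4\pi r^2(\rho+P)]/r^2$. With $\Lambda=3\sqrt{H(R)}>1$, one has $4\pi r^2(\rho+P)=\Lambda(1-H)/(\Lambda-\sqrt H)\le2$, so $V_{\rm i}>0$.

### B. Construction of the waveform

Let $\varphi$ and $f$ solve $-u''+Vu=\omega^2u$, with $\varphi\sim(x-x_c)^{\ell+1}$ at the centre and $f\sim e^{i\omega x}$ at infinity. The function $\varphi$ is entire in $\omega$. The function $f$ is analytic in the plane cut along the negative imaginary axis, and we always work on this sheet. For $x'<x$ the Green function is

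$$\tilde G=\frac{\varphi(x')f(x)}{W},\qquad W=\varphi'f-\varphi f'. \tag{3}$$

The QNM frequencies are the zeros of $W$.

Unless stated otherwise, the data $g_0=\phi|_{t=0}$ and $g_1=\partial_t\phi|_{t=0}$ are real and smooth, with compact support in $(R_*,b]$. An observer at $x>b$ sees

$$\phi(t,x)=\frac1{2\pi}\int_{{\rm Im}\,\omega=1}\tilde\phi\,e^{-i\omega t}d\omega,\qquad \tilde\phi=\int\tilde G\,(g_1-i\omega g_0)\,dx'. \tag{4}$$

For an observer at infinity, $f(x)$ is replaced by $e^{i\omega x}$. For any solution $u$ of the radial equation and any $j$, integration by parts gives

$$\int u\,g\,dx'=\omega^{-2j}\int u\,(-\partial_{x'}^2+V)^jg\,dx'. \tag{5}$$

A polynomial bound on a kernel therefore implies rapid decay of the corresponding $\tilde\phi$.

The radial null ray from $x'$ that is reflected at the surface reaches the observer at

$$t_{\rm surf}(x')=x+x'-2R_* . \tag{6}$$

The ray that passes through the centre arrives at $t_{\rm surf}+2L$.

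We also need the following low-frequency limit, proved in Appendix A. If $f_0\sim x^{-\ell}$ is the static solution, then

$$\omega^\ell f\to i^\ell(2\ell-1)!!\,f_0\qquad(\omega\to0), \tag{7}$$

together with the $x$-derivative. The limit is uniform on the cut plane, including the two lips of the cut.

## III. THE DEBYE SERIES AND ITS SPECTRUM

### A. Debye representation of the Green function

Choose $\omega_c\ge0$ and set $k=\omega(1-\omega_c^2/\omega^2)^{1/2}$, with a cut along $[-\omega_c,\omega_c]$. Define, at $x=R_*$,

$$\alpha=ikf+f',\qquad c=ik\varphi-\varphi',\qquad \mathcal R=\frac{ikf-f'}{\alpha},\qquad \xi=\frac{ik\varphi+\varphi'}{c}. \tag{8}$$

Let $u^{\rm in}$ be the exterior solution with value $1$ and derivative $-ik$ at $R_*$. Direct substitution gives

$$\alpha c\,(1-\mathcal R\xi)=-2ikW,\qquad \alpha\varphi(x')+Wu^{\rm in}(x')=c\,\xi f(x'). \tag{9}$$

The Debye kernels are

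$$\tilde G^{(0)}=-\frac{u^{\rm in}(x')f(x)}{\alpha},\qquad \tilde G^{(p)}=-2ik\,\frac{f(x)f(x')}{\alpha^2}\,\mathcal R^{p-1}\xi^p\quad(p\ge1). \tag{10}$$

They define waveforms $\phi^{(p)}$ through Eq. (4). By Eq. (9), the truncation error $E_N=\phi-\sum_{p=0}^N\phi^{(p)}$ has the transform

$$\tilde E_N=(\mathcal R\xi)^NZ,\qquad Z=\frac{(ik\varphi+\varphi')|_{R_*}}{\alpha W}\,f(x)\,\mathcal P,\qquad \mathcal P=\int f\,(g_1-i\omega g_0)\,dx'. \tag{11}$$

The choice $\omega_c^2=V_{\rm i}(R_*)$ gives the series of Ref. [9]. In the notation used there, $\alpha=2i\omega\alpha^{\rm in}$, $c=2ikc^{\rm in}$ and $\mathcal R=R_{11}$. The D-QNM frequencies are the zeros of $\alpha$ and $c$. We call the choice $\omega_c=0$, that is $k=\omega$, the *threshold-free* series.

Multiplying the radial equation by the conjugate solution and integrating gives, for ${\rm Im}\,\omega>0$,

$$\begin{aligned}\bar\varphi\varphi'|_{R_*}&=\int_{x_c}^{R_*}\left[|\varphi'|^2+(V-\omega^2)|\varphi|^2\right]dx,\\ -\bar ff'|_{R_*}&=\int_{R_*}^\infty\left[|f'|^2+(V-\omega^2)|f|^2\right]dx .\end{aligned}\tag{12}$$

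Hence ${\rm Im}(\bar\omega\varphi'/\varphi)<0<{\rm Im}(\bar\omega f'/f)$ at $R_*$. Also ${\rm Im}(\bar\omega\,ik)>0$. It follows that $W$, $\alpha$ and $c$ have no zeros in the upper half-plane.

### B. Convergence of the Debye series

**Theorem 1.** *For the threshold-free series the following hold.*

*(i) The kernels have no poles on the real axis. Each $\phi^{(p)}$ is bounded and tends to zero as $t\to\infty$.*

*(ii) The series converges uniformly for all time. One has $\sup_t|E_N|=O(N^{-1/2})$ at infinity, and $\sup_t|E_N|=O(N^{-1/(2\ell+2)})$ at finite $x$.*

*(iii) At infinity, the energy error $\mathcal E_N=\int|\partial_tE_N|^2dt$ decreases monotonically to zero. Set $j=\ell$ if $\int f_0g_1\,dx\ne0$. Set $j=\ell+1$ if $g_1=0$ and $\int f_0g_0\,dx\neq0$. In these cases*

$$\mathcal E_N\sim C\,N^{-(2j+3)/(2\ell+2)},\qquad C>0. \tag{13}$$

*Proof.* For real $\omega\ne0$, the solution $\varphi$ is real and ${\rm Im}(\bar ff')=\omega$. Thus $c\ne0$, $\alpha\neq0$, and

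$$|\xi|=1,\qquad |\mathcal R|^2=1-\mathcal T,\qquad \mathcal T=4\omega^2/|\alpha|^2>0 . \tag{14}$$

Equation (9) then gives $W\ne0$.

The static versions of Eq. (12) give $\varphi\varphi'>0>f_0f_0'$ at $R_*$. By Eq. (7), the functions $c$, $\omega^\ell\alpha$ and $\omega^\ell W$ have nonzero limits at $\omega=0$. All the kernels are therefore continuous in the strip $0\le{\rm Im}\,\omega\le1$.

The kernels are polynomially bounded in this strip by Eq. (21), whose proof is independent of the present theorem. By Eq. (5), the contour in Eq. (4) can be moved to the real axis, where the transforms are integrable. The Riemann–Lebesgue lemma gives (i).

The same limits show that $\mathcal T\sim\gamma\omega^{2\ell+2}$ as $\omega\to0$, with $\gamma=4[(2\ell-1)!!f_0'(R_*)]^{-2}$. Since $\mathcal T\to1$ at high frequency, we have $\mathcal T\ge C^{-1}\min(1,\omega^{2\ell+2})$. Near $\omega=0$, one has $Z=O(1)$ at finite $x$ and $Z=O(\omega^\ell)$ at infinity. Statement (ii) follows from

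$$\sup_t|E_N|\le\frac1{2\pi}\int_{\mathbb R}|Z|\,e^{-N\mathcal T/2}\,d\omega .$$

Finally, Plancherel's theorem gives

$$\mathcal E_N=\frac1{2\pi}\int_{\mathbb R}\omega^2|Z|^2(1-\mathcal T)^N\,d\omega ,$$

which decreases to zero. In the two cases of (iii), $|Z|/|\omega|^j$ has a positive limit at $\omega=0$. The substitution $\omega=N^{-1/(2\ell+2)}\nu$ and dominated convergence give Eq. (13). ∎

The choice $k=\omega$ is the only causal one for which the interior factor $\xi$ is a pure phase. Suppose that $k$ is holomorphic in the upper half-plane and continuous up to the real axis, with $k/\omega\to1$ and $k(-\bar\omega)=-\overline{k(\omega)}$. If $|\xi|=1$ on the real axis, then $k$ is real there. Schwarz reflection and Liouville's theorem force $k=\omega$.

**Proposition 1.** *Let $\omega_c>0$. Suppose that $c(\omega_1+i0)=0$ for some $\omega_1\in(0,\omega_c)$, and that $\mathcal P(\omega_1)\ne0$. Then $\sup_{t>0}|E_N|=\infty$ for every $N\ge2$.*

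*Proof.* At $\omega_1$, the number $ik$ is real and nonzero, whereas $f'/f$ is not real. Hence $\alpha$, $W$ and $\mathcal R$ are finite and nonzero. So are $f(x)$ and $ik\varphi+\varphi'=2ik\varphi$. By Eq. (11), $\tilde E_N$ has a pole of order at least $N$ at $\omega_1$.

The contour in Eq. (4) can be lowered to ${\rm Im}\,\omega=\eta$ for any $\eta\in(0,1)$. On that line, $\tilde E_N$ is the Fourier transform of $e^{-\eta t}E_N$. Equation (4) also gives $|E_N|\le Ce^t$. If $E_N$ were bounded for $t>0$, we would have $\tilde E_N(\omega_1+i\eta)=O(1/\eta)$ as $\eta\to0$, a contradiction. ∎

### C. QNM and D-QNM spectra

From now on $\omega_c\ge0$ is arbitrary. By the symmetry $\omega\to-\bar\omega$, it suffices to consider

$$\mathcal Q=\{{\rm Re}\,\omega\ge0,\ {\rm Im}\,\omega\le1,\ |\omega|\ge\omega_0\},$$

with $\omega_0$ large. This region includes the right lip of the imaginary cut. We write $[1]$ for any factor $1+O(|\omega|^{-1/2})$.

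Fix a large integer $J$. A smooth potential $U$ on a compact interval containing $R_*$ has WKB solutions, holomorphic in $\omega$, with $y_\pm(R_*)=1$ and

$$y_\pm=e^{\pm i\omega(x-R_*)}\left[1+O(\omega^{-1})\right],\qquad \frac{y_\pm'}{y_\pm}=\pm i\omega+\sum_{j=0}^{J-1}\frac{v_j}{(\pm2i\omega)^{j+1}}+O(\omega^{-J-1}). \tag{15}$$

Here $v_0=U$ and $v_{j+1}=-v_j'-\sum_{j_1+j_2=j-1}v_{j_1}v_{j_2}$. Thus $v_j$ equals $(-1)^jU^{(j)}$ plus a polynomial in lower derivatives. We denote the solutions for $V_{\rm i}$ and $V_{\rm e}$ by $y^{\rm i}_\pm$ and $y_\pm^{\rm e}$.

**Lemma 1.** *Let $D=i\pi-R_*$ and $\sigma=-2i\cos(\pi s/2)$. Uniformly in $\mathcal Q$,*

$$\begin{aligned}\varphi&\propto y^{\rm i}_++\beta_{\rm i}y^{\rm i}_-,&\beta_{\rm i}&=(-1)^{\ell+1}e^{-2i\omega L}[1]+O(\omega^{-J}),\\ f&=[1]\,e^{i\omega R_*}(y^{\rm e}_++\beta_{\rm e}y^{\rm e}_-),\qquad&\beta_{\rm e}&=\sigma e^{2i\omega D}[1]+O(\omega^{-J}).\end{aligned}\tag{16}$$

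The proof is in Appendix A. The lemma describes two mirrors. One is the centre of the star, at distance $L$ from the surface. The other is the singularity $r=0$ of the analytically continued exterior, at complex distance $D$.

Consider the three differences $V_{\rm i}-V_{\rm e}$, $V_{\rm i}-\omega_c^2$ and $V_{\rm e}-\omega_c^2$. Let $\kappa_W,\kappa_c,\kappa_\alpha$ be the orders of their first nonzero derivatives at $R_*$, and let $\Delta_W,\Delta_c,\Delta_\alpha$ be the values of those derivatives. The orders are finite by (A2) and the analyticity of $V_{\rm e}$. We take $J>\max\kappa+3$ and define

$$\varepsilon_W=\frac{\Delta_W}{(-2i\omega)^{\kappa_W+2}},\qquad \varepsilon_c=\frac{\Delta_c}{(-2i\omega)^{\kappa_c+2}},\qquad \varepsilon_\alpha=\frac{\Delta_\alpha}{(2i\omega)^{\kappa_\alpha+2}}. \tag{17}$$

The kernels do not depend on the normalizations of $\varphi$ and $f$. In $\mathcal Q$ we therefore normalize both so that the coefficient of $y_+$ is one. Writing $\mu_\pm=y'_\pm(R_*)$, we have

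$$W=(\mu^{\rm i}_+-\mu^{\rm e}_+)+\beta_{\rm i}(\mu^{\rm i}_--\mu^{\rm e}_+)+\beta_{\rm e}(\mu^{\rm i}_+-\mu^{\rm e}_-)+\beta_{\rm i}\beta_{\rm e}(\mu^{\rm i}_--\mu^{\rm e}_-).$$

The last term can be absorbed in the third, because $\beta_{\rm i}$ is bounded. Moreover, $\pm ik$ has the expansion (15) with $U=\omega_c^2$. Hence

$$\begin{aligned}W/2i\omega&=\varepsilon_W[1]-\beta_{\rm i}[1]+\beta_{\rm e}[1],\\ c/2i\omega&=-\varepsilon_c[1]+\beta_{\rm i}[1],& c\,\xi/2i\omega&=[1],\\ \alpha/2i\omega&=[1]-\varepsilon_\alpha\beta_{\rm e}[1],&\alpha\mathcal R/2i\omega&=\beta_{\rm e}[1]-(-1)^{\kappa_\alpha}\varepsilon_\alpha[1].\end{aligned}\tag{18}$$

On the real axis, $\xi=(-1)^{\ell+1}e^{2i\omega L}[1]$ for every $\omega_c$. At high frequency, the $p$th threshold-free term therefore still carries the delay $2pL$ of $p$ passages through the star.

**Theorem 2.** *The zeros of $W$, $c$ and $\alpha$ in $\mathcal Q$ are simple, and they form exactly the following sequences.*

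*(i) Curvature modes. Each of $W$ and $c$ has one sequence, given in terms of its own $\kappa$ and $\Delta$ by*

$$\omega_nL=\pi\Big(n+\frac\ell2-\frac\kappa4\Big)-\frac i2\Big[(\kappa+2)\ln\frac{2\pi n}{L}-\ln\Delta\Big]+O(n^{-1/2}). \tag{19}$$

*(ii) Interface modes. The function $W$ has a second sequence if and only if $R\le R_b$. The function $\alpha$ has a sequence if and only if $R<R_b$. These satisfy, respectively,*

$$\omega_nD=\pi n+\tfrac i2(\kappa_W+2)\ln n+O(1),\qquad \omega_nD=\pi n-\tfrac i2(\kappa_\alpha+2)\ln n+O(1). \tag{20}$$

*Moreover, let $\tilde{\mathcal G}$ be $\tilde G$ or any $\tilde G^{(p)}$. Outside discs of any fixed small radius about these zeros,*

$$|\tilde{\mathcal G}|\le C|\omega|^K\,e^{|{\rm Im}\,\omega|\,t_{\rm surf}(x')} \tag{21}$$

*in $\mathcal Q$, uniformly for $R_*\le x'\le x$.*

*Proof.* Put $\vartheta=-\arg\omega$, and fix $0<\vartheta_1<\min(\arg D,\pi/2)$. By Eq. (16), $\beta_{\rm e}=O(\omega^{-J})$ for $\vartheta\le\vartheta_1$, and $\beta_{\rm i}=O(\omega^{-J})$ for $\vartheta\ge\vartheta_1$. Divide $W$, $c$ and $\alpha$ by $2i\omega\varepsilon_W$, $-2i\omega\varepsilon_c$ and $2i\omega$ respectively. Each quotient has the form

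$$h=1-X+O(|\omega|^{-1/2})(1+|X|), \tag{22}$$

where $X$ is as follows.

| | $\vartheta\le\vartheta_1$ | $\vartheta\ge\vartheta_1$ |
|---|---|---|
| $W$ | $(-1)^{\ell+1}e^{-2i\omega L}/\varepsilon_W$ | $-\sigma e^{2i\omega D}/\varepsilon_W$ |
| $c$ | $(-1)^{\ell+1}e^{-2i\omega L}/\varepsilon_c$ | $0$ |
| $\alpha$ | $0$ | $\sigma\varepsilon_\alpha e^{2i\omega D}$ |

In the first sector, $|X|=1$ is the curve $2L\,{\rm Im}\,\omega=-(\kappa+2)\ln|2\omega|+\ln|\Delta|$. In the second sector, $\ln|e^{2i\omega D}|=-2\pi{\rm Re}\,\omega+2R_*{\rm Im}\,\omega$, and there are three cases.

* If $R_*>0$, both nonzero entries tend uniformly to zero.
* If $R_*<0$, each curve $|X|=1$ has the asymptotic direction $\vartheta=\arg D$, which is interior to the sector.
* If $R_*=0$, the entry for $\alpha$ tends uniformly to zero. The curve for $W$ is $2\pi{\rm Re}\,\omega=(\kappa_W+2)\ln|\omega|+O(1)$.

Whenever the curve exists, its distance from the boundary of its sector tends to infinity. Since $d\ln X/d\omega$ has a nonzero limit, the roots of $X=1$ form one asymptotically equally spaced sequence on it. Solving $X=1$ gives Eqs. (19) and (20).

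We now use the elementary inequality

$$|1-e^w|\ge C^{-1}\min\{1,{\rm dist}(w,2\pi i\mathbb Z)\}\,(1+|e^w|).$$

With Eq. (22) and Rouché's theorem, it shows that $h$ has one simple zero within $O(|\omega|^{-1/2})$ of each root of $X=1$, and no other zeros. It also gives $|h|\ge C^{-1}(1+|X|)$ outside the discs. There we obtain

$$|W|,\ |\alpha|\ge|\omega|^{-K}(1+|\beta_{\rm e}|),\qquad |c|\ge|\omega|^{-K}.$$

In particular, $\mathcal R$ and $\xi$ are polynomially bounded. By Eq. (15), the exterior solutions $\varphi$, $u^{\rm in}$ and $f/(1+|\beta_{\rm e}|)$ are all $O(e^{|{\rm Im}\,\omega|(x-R_*)})$. For an observer at infinity, the normalized $f(x)$ is replaced by $[1]e^{i\omega(x-R_*)}$, which obeys the same bound. Substitution in Eqs. (3) and (10) gives Eq. (21). ∎

**Corollary 1.** *For each $\ell$, the number of QNMs outside the curvature sequence and its mirror image is finite if and only if $R>R_b$.*

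*Proof.* Theorem 2 covers large $|\omega|$. The zeros cannot accumulate at $0$, because $\omega^\ell W$, in its original normalization, has a nonzero limit there. They cannot accumulate at any other finite point, because $W$ continues analytically across each lip. ∎

Uniform-density stars with $9M/4<R\le R_b$ therefore have infinitely many axial interface modes.

## IV. THE MODAL RECONSTRUCTION: COMPLETENESS AND STARTING TIME

### A. Extraction of the pole and cut contributions

Let $\Gamma$ be a contour that comes from $-i\infty$ along the left lip, passes clockwise around the cuts while avoiding all poles, and returns along the right lip. The expansion to be justified is

$$\mathcal G(t)=-i\sum_n\operatorname*{Res}_{\omega=\omega_n}\left[\tilde{\mathcal G}e^{-i\omega t}\right]+\frac1{2\pi}\int_\Gamma\tilde{\mathcal G}e^{-i\omega t}d\omega , \tag{23}$$

where the sum runs over all poles outside $\Gamma$.

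For $\tilde G$ and for the threshold-free kernels, Eq. (7) shows that $\tilde{\mathcal G}$ is bounded near $\omega=0$. The contour can then be collapsed onto the imaginary cut, with indentations at any poles on its lips. The last term is then the usual tail. For $\omega_c>0$, it also contains the sub-threshold contribution of Ref. [9].

We say that Eq. (23) *holds on an open interval* if it is true after integration against every smooth test function $\chi$ with compact support in that interval. The series is required to converge absolutely.

**Theorem 3.** *Let $\mathcal G$ be the full Green function or any Debye term, with any $\omega_c\ge0$.*

*(i) Equation (23) holds on $t>t_{\rm surf}(x')$.*

*(ii) The corresponding expansion of $\phi$ or $\phi^{(p)}$ holds pointwise for $t\ge t_{\rm surf}(b)$. The series converges absolutely and uniformly there, and its terms decay faster than every power of $|\omega_n|$.*

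*Proof.* By Theorem 2, the number of poles with $j\le|\omega|\le j+1$ is bounded as $j\to\infty$. If the discs are small enough, each such annulus contains a circle centred at the origin that misses all of them. Close the line ${\rm Im}\,\omega=1$ along the two arcs of this circle that lead to the lips, and then along $\Gamma$.

For (i), let $\hat\chi(\omega)=\int\chi e^{-i\omega t}dt$. Integration by parts gives

$$|\hat\chi|\le C_A|\omega|^{-A}e^{-|{\rm Im}\,\omega|t_{\rm surf}}$$

for every $A$, when ${\rm Im}\,\omega\le1$. By Eq. (21), the product $\tilde{\mathcal G}\hat\chi$ decays faster than every power of $|\omega|$ outside the discs. The arc integrals therefore tend to zero, and the lip integrals converge. Each residue is an integral around one disc, so it also decays faster than every power, whatever the order of the pole. The residue theorem gives Eq. (23).

For (ii), Eqs. (5) and (21) bound the integrand by $C_A|\omega|^{-A}\exp\{{\rm Im}\,\omega\,[t-t_{\rm surf}(b)]\}$. The same argument applies. The bound on the residues is uniform in $t\ge t_{\rm surf}(b)$, because the discs lie in the lower half-plane. ∎

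The starting time is the same for every Debye order. It does not depend on the position of the light ring or on a penetration depth.

**Corollary 2.** *For smooth data with compact support in $(x_c,R_*)$, the QNM series plus the tail represents the entire signal seen outside the star, including the prompt response.*

*Proof.* Equation (A.1) shows that the normalized $\varphi$ obeys $|\varphi(x')|\le Ce^{|{\rm Im}\,\omega|(x'-R_*)}$ inside the star as well. Thus Eq. (21) and Theorem 3(ii) remain true for the full waveform, now with $b<R_*$. The expansion holds from $t=x+b-2R_*$, which is earlier than the first arrival at $t=x-b$. ∎

### B. Optimality of the starting time

**Theorem 4.** *Let $R_*<x'<x<\infty$.*

*(i) If $R\ne R_b$, Eq. (23) fails on every open interval containing $t_{\rm surf}$. This is true for the full Green function and for each Debye term.*

*(ii) Without smearing, the QNM series of the full Green function converges absolutely if and only if $t>t_{\rm surf}+2L$.*

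*Proof.* Put $\tau=t-t_{\rm surf}$ and $\mathcal K=\tilde{\mathcal G}e^{-i\omega t_{\rm surf}}$. We now take transforms of test functions with respect to $\tau$. By Eq. (15), the coefficients of $y^{\rm e}_+$ in $f$, $\varphi$ and $u^{\rm in}$ are $1$, $[1]$ and $\varepsilon_\alpha[1]$ respectively.

*Part (i), $R<R_b$.* Consider the interface poles. Their order is $m=1$ for $\tilde G$ and $m=p+1$ for $\tilde G^{(p)}$. At these poles, $|\beta_{\rm e}|$ is comparable to $|\varepsilon_W|$ or to $1/|\varepsilon_\alpha|$, while $y_-^{\rm e}/y_+^{\rm e}$ is exponentially small at $x$ and $x'$. The frequency derivative of the vanishing denominator is polynomially bounded, by Cauchy's estimate. Equation (18) then shows that the leading Laurent coefficient of $\mathcal K$ has modulus at least $|\omega_n|^{-K}$.

The $n$th term of the series is therefore $\Pi_n(\tau)e^{-i\omega_n\tau}$, where $\Pi_n$ is a polynomial of degree $m-1$ and $|\Pi_n^{(m-1)}|\ge|\omega_n|^{-K}$.

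Suppose the expansion holds on an interval containing $0$, and choose $\tau_0<0$ in that interval. By the uniform boundedness principle, the pairings of these terms with test functions supported near $\tau_0$ are bounded by a fixed $C^K$ norm, uniformly in $n$. Take $\int\chi=1$ and set

$$\chi_n(\tau)=e^{i\omega_n(\tau-\tau_0)}\,\partial_\tau^{m-1}\chi\big(|\omega_n|(\tau-\tau_0)\big).$$

The $C^K$ norm of $\chi_n$ grows polynomially in $n$. Its pairing with the $n$th term has modulus $|\Pi_n^{(m-1)}|\,|\omega_n|^{-1}e^{\tau_0{\rm Im}\,\omega_n}$, which grows exponentially. This is a contradiction.

*Part (i), $R>R_b$.* We first show that the cut integral is smooth near $\tau=0$. Lemma 1 for $f$ uses only the exterior equation, so it can also be applied at the point $R_*/2>0$. With the original normalization of $f$, the Wronskian of its two lip values, evaluated there, is $O(|\omega|e^{|\omega|R_*})$. Their product at $R_*$ is $[1]e^{2|\omega|R_*}$. The jump of $f'/f$ at $R_*$ is therefore $O(|\omega|e^{-|\omega|R_*})$.

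For large $|\omega|$, the function $\mathcal K$ depends on the lip only through this ratio. It does so rationally, and the denominators are bounded below by inverse powers of $|\omega|$. Its jump is thus $O(|\omega|^Ke^{-|\omega|R_*})$, and the cut integral is smooth for $\tau>-R_*$.

Next choose $B$ so large that $\beta_{\rm i}$, $\beta_{\rm e}$ and the ratios $y_-^{\rm e}/y_+^{\rm e}$ at $x$ and $x'$ are all $O(\omega^{-J})$ for ${\rm Im}\,\omega\le-B\ln|\omega|$. By Eq. (18), this region contains no large poles, and in it

$$\mathcal K=C_\pm\,\omega^q\,[1],\qquad \pm{\rm Re}\,\omega>0 ,$$

for some integer $q$ and some constants $C_\pm\ne0$.

Let $\mathcal C$ consist of the two curves ${\rm Im}\,\omega=-B\ln|\omega|$, $|\omega|\ge\omega_0$. The transform of any test function decays rapidly between $\mathcal C$ and the line ${\rm Im}\,\omega=1$. We may therefore move the ends of this line onto $\mathcal C$, collecting all the large curvature poles. If Eq. (23) held near $\tau=0$, subtracting it would give

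$$\int_{\mathcal C}\mathcal K\,\hat\chi\,d\omega=\int S(\tau)\chi(\tau)\,d\tau. \tag{24}$$

Here $S$ is smooth near $0$, since it consists of the cut integral, finitely many residues and an integral over a bounded path.

Apply Eq. (24) to $\chi^{(j)}(\lambda\tau)$, where $j\ge\max(0,-q)$ and $\lambda\to\infty$. The right-hand side is $O(\lambda^{-j-1})$. On the left, put $\omega=\lambda\nu$. On the rescaled curves, $|{\rm Im}\,\nu|\le C+\ln(1+|\nu|)$ for large $\lambda$, so dominated convergence applies. The left-hand side is

$$\lambda^q\left[\int_{\mathbb R}C_\pm\nu^q(i\nu)^j\hat\chi(\nu)\,d\nu+o(1)\right].$$

The integral is nonzero for some $\chi$, and $q>-j-1$. This is again a contradiction.

*Part (ii).* At a curvature QNM, Eq. (22) and Cauchy's estimate give $dW/d\omega=-4L\omega\varepsilon_W[1]$. The corresponding term of the series is

$$\frac{i\,e^{-i\omega_n\tau}}{4L\,\omega_n\,\varepsilon_W(\omega_n)}\,[1].$$

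By Eq. (19), its modulus is comparable to $n^{\kappa_W+1-(\kappa_W+2)\tau/(2L)}$. This is summable exactly when $\tau>2L$. Any interface terms decay exponentially for $\tau>0$, by Eqs. (20) and (21). ∎

Both thresholds are arrival times of null rays. The expansion becomes exact with the ray reflected at the surface. The unsmeared QNM series becomes absolutely convergent with the ray through the centre. Between these times the series relies on cancellations. This is consistent with the inefficient early-time reconstruction found for reflecting walls in Ref. [7].

### C. The configurations $R=6M$ and $R=2.26M$

We compare Theorem 2 with the frequencies published in Ref. [9] for $s=0$ and $\ell=2$. The comparison involves only substitution into the formulas, and no proof depends on it.

For $R=6M$, one has $L\simeq4.237$, $(\kappa_W,\Delta_W)=(0,-1/27)$ and $(\kappa_c,\Delta_c)=(1,-221/1458)$. The curve $|X|=1$ is

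$$-{\rm Im}\,\omega=\frac1{2L}\ln\frac{|2\omega|^{\kappa+2}}{|\Delta|}.$$

At the moduli of the last curvature modes in Tables I and III of Ref. [9], it gives $1.059$ for the QNM and $1.250$ for the D-QNM. The tabulated values are $1.059$ and $1.251$. Since $R>R_b$, there is no interface sequence, and each table lists a single interface mode.

For $R=2.26M$, one has $R_*\simeq-0.910$, so both interface sequences are infinite. Their limiting spacing is $\pi/D\simeq0.267-0.923i$. The last spacings in Tables II and IV of Ref. [9] are $0.275-0.938i$ and $0.223-0.953i$.

Table V of Ref. [9] lists seven real zeros of $c$ on the upper lip for this star. By Proposition 1, any data that excite one of them make the error of every partial sum with $N\ge2$ unbounded in time. This is compatible with the agreement reported there on finite time windows. For the threshold-free series and generic time-symmetric data, Eq. (13) gives $\mathcal E_N\sim CN^{-3/2}$ over the whole time axis.

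The compact support assumed in Theorem 3 also matters for this star. With exactly Gaussian data, the complete QNM series diverges at every time (Appendix B).

## V. CONCLUSIONS AND OUTLOOK

We have obtained a Debye series for a compact star that converges uniformly for all time. Its terms have neither a sub-threshold cut nor real poles, so no principal-value or finite-part prescription is needed.

After the surface-reflected ray arrives, each term equals its D-QNM sum plus a tail. The analogous expansions hold for the ordinary QNMs, and for the terms of Ref. [9] with their additional cut. Before that time, the full Green function coincides with that of a black hole, by finite speed of propagation. The bounce radius also acquires a role for stars: it separates those with finitely many interface modes from those with infinitely many.

Some questions remain. As in Ref. [9], neighbouring Debye terms overlap in time, because the smooth interior potential backscatters. We have not proved optimality of the starting time at $R=R_b$. Assumption (A1) excludes polytropes of noninteger index. Polar perturbations couple to the fluid and are not covered, so the conjecture of Ref. [11] is not settled here for that sector.

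## APPENDIX A: ESTIMATES FOR THE RADIAL SOLUTIONS

### 1. Analytic continuation and the low-frequency limit

Equation (1) says that $r-1$ is the Wright omega function of $x-1$ [17]. Hence $r(x)$ and $V_{\rm e}(x)$ are holomorphic in the simply connected domain obtained by removing the two rays $\{{\rm Re}\,x\le0,\ {\rm Im}\,x=\pm\pi\}$. For large $x$ with $|\arg x|\le3\pi/4$, one has $r=x+O(\ln|x|)$, and so

$$V_{\rm e}=\ell(\ell+1)/x^2+O(|x|^{-3}\ln|x|).$$

Along rays of direction $\theta\in[0,3\pi/4)$, the Volterra equation for $e^{-i\omega x}f$ can be solved by iteration whenever $\omega\neq0$ and ${\rm Im}(\omega e^{i\theta})\ge0$. By Cauchy's theorem, different directions give the same solution where both apply. This continues $f$ in $\omega$ through the fourth quadrant and across the right lip. Along each admissible ray, $e^{-i\omega x}f\to1$.

To prove Eq. (7), take an admissible ray $x=ye^{i\theta}$, with $y\ge y_0>\pi$ and $0\le\theta\le\pi/2$. Treat the centrifugal term exactly, and set

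$$w(y)=e^{-y\,{\rm Im}(\omega e^{i\theta})}(|\omega|+1/y)^\ell.$$

The outgoing Riccati–Hankel function, multiplied by $\omega^\ell$, is bounded by $Cw(y)$. The free Volterra kernel is bounded by $Cy'w(y)/w(y')$ for $y'\ge y$ [18].

The remaining potential has a finite first moment. The iteration series for $\omega^\ell f/w$ is therefore dominated uniformly in $\omega$ and $\theta$, and we may let $\omega\to0$ term by term. The free term tends to $i^\ell(2\ell-1)!!\,x^{-\ell}$, and the series tends to the static solution with this leading behaviour. The differential equation carries the limit, with its derivative, to real $x$. The left half-plane follows by symmetry.

### 2. WKB solutions

We recall the standard construction [19]. Let $\mu$ be the series in Eq. (15) continued through $j=J$, and let $Y=\exp\int\mu\,dx$. The recursion for $v_j$ gives $Y''=(U-\omega^2+\epsilon)Y$ with $\epsilon=O(\omega^{-J-1})$. Then $y=Yv$ is an exact solution if

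$$v'(x)=-\int_{x_1}^x\frac{Y(x')^2}{Y(x)^2}\,\epsilon(x')v(x')\,dx',\qquad v(x_1)=1 .$$

Choose $x_1$ to be the left endpoint for $y_+$ and the right endpoint for $y_-$. The ratio in the integrand is then bounded for ${\rm Im}\,\omega\le1$. Iteration gives $v-1=O(\omega^{-J-1})$ and $v'=O(\omega^{-J-1})$, which proves Eq. (15).

The construction also applies to $f$ on an admissible ray that avoids the singularities, with $x_1=\infty$. On such a ray $\epsilon=O(|\omega|^{-J-1}|x|^{-3})$ at large $x$.

### 3. Proof of Lemma 1: the regular solution

Put $z=x-x_c$. For a bounded perturbation of the centrifugal potential, the regular solution can be normalized so that [18]

$$\varphi=\sin(\omega z-\ell\pi/2)+O\big(|\omega|^{-1}e^{|{\rm Im}\,\omega|z}\big). \tag{A.1}$$

This holds uniformly for $z$ in compact subsets of $(0,L]$. The same estimate holds for $\varphi'/\omega$, with the sine replaced by the cosine.

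Construct $y^{\rm i}_\pm$ on $\delta\le z\le L$, where $\delta=L/(2J)$. Taking Wronskians with Eq. (A.1) at $z=\delta$ shows that the coefficient of $y^{\rm i}_+$ has modulus $\frac12|e^{i\omega L}|[1+O(\omega^{-1})]$, and that

$$\beta_{\rm i}=e^{-2i\omega L}\left[(-1)^{\ell+1}+O\big(|\omega|^{-1}e^{2|{\rm Im}\,\omega|\delta}\big)\right].$$

Where $|e^{2i\omega L}|\le|\omega|^J$, the error inside the bracket is $O(|\omega|^{-1/2})$. Elsewhere the whole expression is $O(\omega^{-J})$. This proves the first line of Eq. (16).

### 4. Proof of Lemma 1: the outgoing solution

Fix $0<\vartheta_1<\min(\arg D,\pi/2)$. The potential $V_{\rm e}$ is defined for all real $x$. Construct $y_\pm^{\rm e}$ on an interval containing $[-\pi\cot\vartheta_1,0]$, the surface and the observer.

*The sector $\vartheta\le\vartheta_1$.* The ray $R_*+e^{i\vartheta_1}\mathbb R_+$ is admissible and passes to the right of $i\pi$. The WKB construction on it gives, at $R_*$,

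$$f=e^{i\omega R_*}[1+O(\omega^{-1})],\qquad f'/f=\mu_+^{\rm e}+O(\omega^{-J-1}).$$

Hence $\beta_{\rm e}=O(\omega^{-J})$. This is the claim, since $e^{2i\omega D}$ is exponentially small in this sector.

*The sector $\vartheta_1\le\vartheta\le\pi/2$.* Put $z=x-i\pi$ and $\zeta=\omega z$. Near $z=0$ one has $z=r+\ln(1-r)=-r^2/2+O(r^3)$, so

$$V_{\rm e}=\frac{s^2-1}{4z^2}+O(|z|^{-3/2}). \tag{A.2}$$

Follow a path on which $\zeta$ decreases from $+\infty$ to $1$, runs along the lower unit semicircle, and then continues along $\arg\zeta=-\pi$. Stop where the path meets the real $x$ axis, at $x_\vartheta=-\pi\cot\vartheta$.

On this path $\vartheta_1-\pi\le\arg z\le\pi/2$ and ${\rm Im}\,x\ge0$, so no cut is crossed. The estimate (A.2) holds uniformly along it, because both $V_{\rm e}$ and $z^{-2}$ are $O(|z|^{-2})$ at infinity. The radial equation becomes

$$\frac{d^2f}{d\zeta^2}+\Big[1-\frac{s^2-1}{4\zeta^2}\Big]f=O\big(|\omega|^{-1/2}|\zeta|^{-3/2}\big)f .$$

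The solutions of the unperturbed Bessel equation, and their derivatives, are bounded on the path. The perturbation has integral $O(|\omega|^{-1/2})$. Since $e^{i\omega x}=e^{-\pi\omega}e^{i\zeta}$, variation of constants and Gronwall's inequality give

$$e^{\pi\omega}f=\sqrt{\pi\zeta/2}\;e^{i\pi(s+1)/4}H^{(1)}_{s/2}(\zeta)+O(|\omega|^{-1/2}),$$

together with the corresponding estimate for the $\zeta$-derivative.

We now use the connection formula [20]

$$H^{(1)}_\nu(ye^{-i\pi})=2\cos(\pi\nu)H^{(1)}_\nu(y)+e^{-i\pi\nu}H_\nu^{(2)}(y).$$

At $x_\vartheta$, the variable $\zeta$ is real and $|\zeta|\ge\pi|\omega|$. The large-argument forms of the Hankel functions give

$$e^{\pi\omega}f=e^{i\zeta}+\sigma e^{-i\zeta}+O(|\omega|^{-1/2}),\qquad e^{\pi\omega}\frac{f'}{i\omega}=e^{i\zeta}-\sigma e^{-i\zeta}+O(|\omega|^{-1/2}).$$

Both exponentials have modulus one there, so the two coefficients are determined with the same relative accuracy. Taking Wronskians with $y^{\rm e}_\pm$ at $x_\vartheta$ gives

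$$f=[1]\,e^{i\omega R_*}y_+^{\rm e}+\sigma[1]\,e^{-2\pi\omega-i\omega R_*}y^{\rm e}_- .$$

This is the second line of Eq. (16). ∎

## APPENDIX B: GAUSSIAN INITIAL DATA

Let $-\pi<R_*<0$, $g_1=0$ and $g_0=e^{-a^2(x-x_0)^2}$. We show that the interface terms of the QNM series are unbounded in $n$ at every fixed time.

At an interface QNM, $\varphi$ is a multiple of $f$. By Eqs. (16), (18) and (22), the $n$th term equals the overlap $\int f g_0\,dx$ times a factor whose modulus lies between $e^{-Cn}$ and $e^{Cn}$. Here $f$ has its original normalization. The region $x\le1$ contributes $O(e^{Cn})$ to the overlap.

For ${\rm Re}\,x\ge1$ and ${\rm Im}\,x\ge0$, the Volterra equation on vertical rays gives $f=e^{i\omega x}[1+O(\omega^{-1})]$ uniformly. The saddle point $x_s=x_0+i\omega_n/(2a^2)$ lies in this region, and ${\rm Re}\,x_s\to+\infty$.

Deform $[1,\infty)$ into the vertical segment from $1$ to $1+i\,{\rm Im}\,x_s$, followed by the horizontal line through $x_s$. On the segment, $0\le{\rm Im}\,x\le{\rm Re}\,\omega_n/(2a^2)$, so the integrand is $O(e^{Cn})$. The horizontal line contributes

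$$\frac{\sqrt\pi}{a}\,\exp\Big(i\omega_nx_0-\frac{\omega_n^2}{4a^2}\Big)[1+o(1)].$$

By Eq. (20), ${\rm Re}\,\omega_n^2\sim\pi^2n^2(R_*^2-\pi^2)/|D|^4$, which is negative. The terms therefore grow like the exponential of a positive multiple of $n^2$, and the series diverges.
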